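\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bveps}{\boldsymbol{\varepsilon}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

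\title{\textbf{A Short Proof of Sure Independence Screening\\ by Sign Comparisons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ranking predictors by their marginal correlation with the response is a standard first step in ultra-high dimensional regression. Fan and Lv (2008) proved that, for elliptical designs with a concentration property, this ranking can discard all but fewer than $n$ of exponentially many predictors without losing an important one. Their proof uses invariant measures on matrix manifolds and an iterated reduction of dimension. Later arguments, given under other assumptions, rest on uniform estimation of all the marginal correlations.

We give a short, self-contained proof that estimates no correlation. If an important predictor is lost, then one sample covariance from a fixed list has the wrong sign. The probability of a wrong sign is bounded by Jensen's inequality and one-dimensional Gaussian integrals. The proof works under the original conditions and removes the factor $\log n$ from the exponent of the error probability. It also extends to predictors that are standardized within the sample.
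\end{abstract}

\textit{Short title}: Screening by Sign Comparisons

\section{Introduction}

\subsection{Background}
Suppose that we observe
\begin{equation}\label{model}
\by=\bX\bbeta+\bveps,
\end{equation}
where $\by=(Y_1,\dots,Y_n)^T$, the rows of the $n\times p$ matrix $\bX$ are independent copies of a vector $\bx=(X_1,\dots,X_p)^T$ with covariance matrix $\Sig$, and the errors are i.i.d.\ and independent of $\bX$. When $p$ is far larger than $n$, one looks for a small set of predictors that contains the true model $\cM_*=\{j:\beta_j\neq0\}$. Sure Independence Screening (SIS) keeps those that are most correlated with the response.

The main theorem of Fan and Lv (2008, Theorem 1) justifies this rule. Let the signals be at least of order $n^{-\kappa}$ and let $\lmax(\Sig)=O(n^\tau)$, with $2\kappa+\tau<1$. Under the conditions recalled in Section 3.1, there is then a $\theta<1-2\kappa-\tau$ such that SIS with model size of order $n^{1-\theta}$ retains $\cM_*$ with probability
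\begin{equation}\label{FL}
1-O\bigl(\exp(-Cn^{1-2\kappa}/\log n)\bigr).
\end{equation}

\subsection{Proofs of sure screening}
The original proof passes through the singular value decomposition of the whitened design, the uniform distributions on the orthogonal group and the Grassmann manifold, and deviation bounds for beta variables. It treats signal and noise separately and shows that a fraction of the predictors can be removed. This step is then repeated on the surviving columns until fewer than $n$ remain. Lv (2013) verified the required concentration property for a class of non-Gaussian designs.

A more direct scheme is due to Fan and Song (2010). They show that all marginal estimates are close to their population values, and then count the large population values by means of $\|\Sig\bbeta\|^2\le\lmax(\Sig)\bbeta^T\Sig\bbeta$. Their uniform bound comes from empirical process theory and covers generalized linear models, but in the Gaussian linear model it requires $\log p=o(n^{(1-2\kappa)/4})$. For Gaussian designs, Bernstein-type bounds give uniform estimates without this loss; see Wang, Leng and Dunson (2015) and Kazemitabar, Amini and Talwalkar (2019).

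Bernstein's inequality followed by the count is the simplest earlier route known to us. It does not apply directly under the conditions of Fan and Lv, which allow infinite fourth moments. One would have to truncate the design, bound the sub-Gaussian norms of the truncated predictors, pass to sub-exponential norms of products, apply the inequality, and account for the shift in the means. Our goal is the following:
\begin{itemize}
\item Prove the theorem of Fan and Lv under its own conditions, without uniform estimation and without quoting any concentration inequality.
\end{itemize}
We keep the count of Fan and Song and the idea of truncation. One short lemma replaces the rest.

Section 2 describes the method, the idea of the proof and its sources. Section 3 states the assumptions and the results, and Section 4 concludes. The proofs are in the Appendix. The whole proof of the main theorem consists of Section A.1 and Lemma 1.

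\section{Screening and signs}

\subsection{Correlation learning}
Each predictor is taken to have mean 0 and variance 1. Put $\bomega=(\omega_1,\dots,\omega_p)^T=\bX^T\by$. For $\gamma>0$, let $d=[\gamma n]$ be the integer part of $\gamma n$, and let $\cM_\gamma$ consist of the indices of the $d$ largest $|\omega_j|$. Ties are broken arbitrarily, and every index is kept if $d\ge p$. This is the rule analyzed in the proof of Fan and Lv.

In describing the method, they also center each column of $\bX$ and divide it by its sample standard deviation. We write $\widehat\cM_\gamma$ for the set selected after this standardization, and we treat both versions.

\subsection{Rationale of the sign comparison}
Only a few predictors have appreciable population correlation with the response $Y$. If $d$ is at least their number, an important predictor $X_i$ can be lost only by being outranked by a weakly correlated predictor $X_k$. Say that $\cov(X_i,Y)>0$. Both $X_i+X_k$ and $X_i-X_k$ are then positively correlated with $Y$, yet $|\omega_k|\ge|\omega_i|$ forces one of $\omega_i+\omega_k$ and $\omega_i-\omega_k$ to be nonpositive.

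It is therefore enough to bound the probability that a single sum of i.i.d.\ products has the wrong sign. The threshold is zero, so we never need to know the mean of the sum or its deviation from that mean. One exponential moment suffices, and for a spherical vector this moment is at most a Gaussian one that can be computed exactly.

\subsection{Connections with other arguments}
Sums and differences of an important and an unimportant predictor appear in the conditions for exact support recovery of Wang, Leng and Dunson (2015) and Kazemitabar, Amini and Talwalkar (2019). The probability that a random projection reverses the sign of an inner product was studied by Durrant and Kab\'an (2013). Kab\'an and Durrant (2017) bound it for matrices with i.i.d.\ Gaussian or sub-Gaussian entries, and Lemma 1 is a counterpart for spherical rows with added noise. Comparing a spherical vector with a Gaussian one by Jensen's inequality in the radius is a standard device; see Lin and Lu (2026) for a recent use. The averaging over permutations in Lemma 2 is due to Hoeffding (1963). Our contribution is to reduce the screening theorem to these elementary ingredients.

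\section{Asymptotic analysis}

\subsection{Assumptions}
Write $Y=\bx^T\bbeta+\varepsilon$, $s=|\cM_*|$, $\bz=\Sig^{-1/2}\bx$ and $\bZ=\bX\Sig^{-1/2}$, and let $\bz_1^T,\dots,\bz_n^T$ be the rows of $\bZ$. The following assumptions are those of Fan and Lv (2008).

\smallskip\noindent\textbf{Property C.} There are constants $c,c_1>1$ and $C_1>0$ such that every $n\times\widetilde p$ submatrix $\widetilde\bZ$ of $\bZ$ with $cn<\widetilde p\le p$ satisfies
\begin{equation}\label{propC}
P\Bigl(\lmax(\widetilde p^{\,-1}\widetilde\bZ\widetilde\bZ^T)>c_1\ \text{ or }\ \lmin(\widetilde p^{\,-1}\widetilde\bZ\widetilde\bZ^T)<1/c_1\Bigr)\le e^{-C_1n}.
\end{equation}

\smallskip\noindent\textbf{Condition 1.} $p>n$, and $\log p=O(n^\xi)$ with $0<\xi<1-2\kappa$.

\smallskip\noindent\textbf{Condition 2.} The law of $\bz$ is spherically symmetric, Property C holds, and $\varepsilon\sim\cN(0,\sigma^2)$ with $\sigma>0$.

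\smallskip\noindent\textbf{Condition 3.} $\var(Y)=O(1)$, and there are $\kappa\ge0$ and $c_2,c_3>0$ such that every $i\in\cM_*$ has $|\beta_i|\ge c_2n^{-\kappa}$ and $|\cov(\beta_i^{-1}Y,X_i)|\ge c_3$.

\smallskip\noindent\textbf{Condition 4.} $\lmax(\Sig)\le c_4n^\tau$ for constants $\tau\ge0$ and $c_4>0$.

\smallskip
We read Property C as the original proof does (see its Steps 1.1.1 and 1.1.2). First, the two events in (\ref{propC}) are joined by ``or'', as in Lv (2013, Definition 1), although the arXiv text of Fan and Lv prints ``and''. Second, (\ref{propC}) applies to $\bZ$ itself. Section A.4 shows that the theorem is false if either convention is dropped.

We need only one consequence of Property C. The diagonal entries of $p^{-1}\bZ\bZ^T$ lie between its extreme eigenvalues, so
\begin{equation}\label{shell}
P(\cE^c)\le e^{-C_1n},\qquad\text{where }\ \cE=\bigl\{p/c_1\le\|\bz_l\|^2\le c_1p\ \text{ for all } 1\le l\le n\bigr\}.
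\end{equation}
Let $\rho_j$ be the correlation of $X_j$ and $Y$, and let $\rho_*=\min_{i\in\cM_*}|\rho_i|$, where we ignore the trivial case $s=0$. By Condition 3, $|\cov(Y,X_i)|\ge c_2c_3n^{-\kappa}$ for $i\in\cM_*$ and $\var(Y)$ is bounded. Hence, for some constant $c_5>0$,
\begin{equation}\label{signal}
\rho_*\ge c_5n^{-\kappa}.
\end{equation}

\subsection{Sure screening property}
\begin{theorem}
{\em (Accuracy of SIS).} Assume Conditions 1--4. There are constants $C,C_0>0$ such that, whenever $[\gamma n]\ge C_0n^{2\kappa+\tau}$,
\[
P(\cM_*\subset\cM_\gamma)=1-O\bigl(\exp(-Cn^{1-2\kappa})\bigr).
\]
In particular, if $2\kappa+\tau<1$, this holds for $\gamma\sim cn^{-\theta}$ with any $c>0$ and any $\theta<1-2\kappa-\tau$.
\end{theorem}

This contains the theorem of Fan and Lv and improves on the rate (\ref{FL}). The proof gives an explicit bound for every $n$: if $d\ge4\lmax(\Sig)/\rho_*^2$, then
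\begin{equation}\label{finite}
P(\cM_*\not\subset\cM_\gamma)\le P(\cE^c)+2sp\exp\Bigl(-\frac{n\rho_*^2}{64c_1^2}\Bigr).
\end{equation}

The next result covers standardization within the sample. A column with zero sample variance is counted as a failure of the method.

\begin{theorem}
{\em (Accuracy of standardized SIS).} Theorem 1 remains true, with other constants, when $\cM_\gamma$ is replaced by $\widehat\cM_\gamma$.
\end{theorem}

\section{Concluding remarks}
Sure screening follows from a count of the large population correlations and a bound on the probability of one wrong sign. The argument never conditions on a selected submodel, and it does not use the iterated ridge screener of Fan and Lv, which we have not studied here.

The proof also shows which assumptions matter. Property C enters only through the row lengths in (\ref{shell}), and $P(\cE^c)=O(\exp(-Cn^{1-2\kappa}))$ would suffice. Normality of the noise enters only through $Ee^{t\varepsilon}\le e^{t^2\sigma^2/2}$. Spherical symmetry, on the other hand, is essential to our comparison with a Gaussian vector.

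\appendix
\section{Appendix}
Let $\be_j$ be the $j$th coordinate vector, and put
\[
\bu_j=\Sig^{1/2}\be_j,\qquad \bb=\Sig^{1/2}\bbeta,\qquad v=(\|\bb\|^2+\sigma^2)^{1/2}.
\]
Then $\|\bu_j\|=1$, $X_j=\bu_j^T\bz$, $Y=\bb^T\bz+\varepsilon$ and $\rho_j=\bu_j^T\bb/v$.

\subsection{Proof of Theorem 1}
We first prove (\ref{finite}), so let $d\ge4\lmax(\Sig)/\rho_*^2$.

\smallskip
\textbf{Step 1.} \emph{Few correlations are large.} We have
\begin{equation}\label{count}
\sum_{j=1}^p\rho_j^2=\|\Sig^{1/2}\bb\|^2/v^2\le\lmax(\Sig).
\end{equation}
Thus the set $\cA=\{j:|\rho_j|>\rho_*/2\}$, which contains $\cM_*$, has at most $d$ elements.

\smallskip
\textbf{Step 2.} \emph{A lost predictor produces a wrong sign.} Suppose that $i\in\cM_*$ is not selected. The $d$ selected indices cannot all lie in $\cA\setminus\{i\}$, so $|\omega_k|\ge|\omega_i|$ for some $k\notin\cA$. Hence one of the two vectors $\ba=\sgn(\rho_i)\bu_i\pm\bu_k$ satisfies
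\begin{equation}\label{wrong}
\sum_{l=1}^n(\ba^T\bz_l)Y_l=\sgn(\rho_i)\omega_i\pm\omega_k\le0.
\end{equation}
As $i$ ranges over $\cM_*$ and $k$ over $\cA^c$, we obtain at most $2sp$ nonrandom vectors $\ba$. Each has $\|\ba\|\le2$, and therefore
\[
\frac{\ba^T\bb}{\|\ba\|\,v}\ge\frac{|\rho_i|-|\rho_k|}{2}\ge\frac{\rho_*}{4}.
\]

\textbf{Step 3.} \emph{Wrong signs are rare.} The event $\cE$ restricts each row separately to the same spherical shell. Given $\cE$, the rows therefore remain i.i.d., spherically symmetric and independent of $\bveps$. By Lemma 1 below with $K=c_1$, each event (\ref{wrong}) has conditional probability at most $\exp\{-n\rho_*^2/(64c_1^2)\}$. The union bound gives (\ref{finite}).

\smallskip
Finally, by (\ref{signal}) and Condition 4, the requirement on $d$ holds once $d\ge4c_4c_5^{-2}n^{2\kappa+\tau}$. Also $n\rho_*^2\ge c_5^2n^{1-2\kappa}$, while $\log(2sp)=O(n^\xi)=o(n^{1-2\kappa})$ by Condition 1. The theorem follows from (\ref{shell}) and (\ref{finite}). \qed

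\subsection{Proof of Theorem 2}
Let $\widehat\sigma_j^2$ be the sample variance of $X_j$ and $\widetilde\omega_j$ its centered sample covariance with $Y$. Standardized SIS ranks the ratios $|\widetilde\omega_j|/\widehat\sigma_j$. Take $d\ge16\lmax(\Sig)/\rho_*^2$. We condition on $\cE$ as before, use Lemma 2 in place of Lemma 1, and write $q=\exp\{-[n/2]\rho_*^2/(576c_1^2)\}$.

\smallskip
\textbf{Step 1.} \emph{Comparing variances is also a question of sign.} The difference $4\widehat\sigma_k^2-\widehat\sigma_i^2$ is the centered sample covariance of $(2\bu_k-\bu_i)^T\bz$ and $(2\bu_k+\bu_i)^T\bz$. The two coefficient vectors have inner product 3 and norms at most 3, so Lemma 2 applies with no noise and $r\ge1/3\ge\rho_*/6$. Outside an event of conditional probability at most $p^2q$, we thus have
\begin{equation}\label{scales}
0<\widehat\sigma_i<2\widehat\sigma_k\qquad\text{for all } i,k.
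\end{equation}

\textbf{Step 2.} \emph{The ranking.} By (\ref{count}), at most $d$ indices have $|\rho_j|>\rho_*/4$. If (\ref{scales}) holds and $i\in\cM_*$ is lost, then some $k$ with $|\rho_k|\le\rho_*/4$ is selected, and so $|\widetilde\omega_i|\le2|\widetilde\omega_k|$. For one of the vectors $\ba=\sgn(\rho_i)\bu_i\pm2\bu_k$, the centered sample covariance of $\ba^T\bz$ and $Y$ is then nonpositive. These vectors have $\ba^T\bb/(\|\ba\|v)\ge(\rho_*/2)/3$, so each such event has conditional probability at most $q$. Altogether,
\[
P(\cM_*\not\subset\widehat\cM_\gamma)\le P(\cE^c)+(p^2+2sp)q,
\]
and we conclude as in Section A.1. \qed

\subsection{Deviation inequalities on the sign of a sample covariance}
In this section $\ba$ and $\bb$ are any vectors with $\ba^T\bb>0$, and $K\ge1$ and $\sigma\ge0$ are arbitrary. The random vector $\bz\in\mathbf R^p$ is spherically symmetric with
\begin{equation}\label{radius}
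\|\bz\|^2\le Kp\ \text{ almost surely}\qquad\text{and}\qquad E\|\bz\|^2\ge p/K,
\end{equation}
and $\varepsilon\sim\cN(0,\sigma^2)$ is independent of $\bz$. Put
\[
U=\ba^T\bz,\qquad V=\bb^T\bz+\varepsilon,\qquad r=\frac{\ba^T\bb}{\|\ba\|(\|\bb\|^2+\sigma^2)^{1/2}},
\]
and let $(U_l,V_l)$, $1\le l\le n$, be independent copies of $(U,V)$.

\begin{lemma}
{\em (Wrong sign).} For some $t>0$ we have $Ee^{-tUV}\le e^{-r^2/(4K^2)}$. Consequently,
\[
P\Bigl(\sum_{l=1}^nU_lV_l\le0\Bigr)\le e^{-nr^2/(4K^2)}.
\]
\end{lemma}

\begin{proof}
Rescale $U$ and $V$ so that $\|\ba\|=1$ and $\|\bb\|^2+\sigma^2=1$. Then $r=\ba^T\bb\le1$, and we take $t=r/K$. Integrating out $\varepsilon$ gives $Ee^{-tUV}=Ee^{Q(\bz)}$, where $Q$ is the quadratic form
\[
Q(\mathbf w)=-t(\ba^T\mathbf w)(\bb^T\mathbf w)+\tfrac12t^2\sigma^2(\ba^T\mathbf w)^2.
\]
By spherical symmetry we may write $\bz=\sqrt{Sp}\,\bg/\|\bg\|$, where $S\le K$ is independent of $\bg\sim\cN(\mathbf 0,I_p)$. Then $SQ(\bg)=Q(\bz)\|\bg\|^2/p$. The factor $\|\bg\|^2/p$ has mean one and is independent of $\bz$, so Jensen's inequality gives
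\[
Ee^{Q(\bz)}\le Ee^{SQ(\bg)}.
\]
Let $G=\ba^T\bg\sim\cN(0,1)$. Then $\bb^T\bg=rG+H$, with $H\sim\cN(0,\|\bb\|^2-r^2)$ independent of $G$. Integrating out $H$,
\[
E\bigl(e^{SQ(\bg)}\mid S,G\bigr)=\exp\Bigl\{SG^2\Bigl(-tr+\tfrac12t^2\bigl[\sigma^2+S(\|\bb\|^2-r^2)\bigr]\Bigr)\Bigr\}\le\exp\Bigl(-\frac{Sr^2G^2}{2K}\Bigr),
\]
because the term in square brackets is at most $K$. Now integrate out $G$, and use $(1+x)^{-1/2}\le1-x/4$ for $0\le x\le1$ together with $ES\ge1/K$:
\[
Ee^{-tUV}\le E\Bigl(1+\frac{Sr^2}{K}\Bigr)^{-1/2}\le1-\frac{r^2}{4K^2}\le e^{-r^2/(4K^2)}.
\]
By Markov's inequality and independence, the probability in the lemma is at most $(Ee^{-tUV})^n$.
\end{proof}

The centered version is needed only for Theorem 2.

\begin{lemma}
{\em (Wrong sign after centering).} Let $n\ge2$, and let $\bar U$ and $\bar V$ be the sample means. Then
\[
P\Bigl(\sum_{l=1}^n(U_l-\bar U)(V_l-\bar V)\le0\Bigr)\le e^{-[n/2]r^2/(16K^2)}.
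\]
\end{lemma}

\begin{proof}
Put $m=[n/2]$ and $T=\frac12\sum_{l=1}^m(U_{2l-1}-U_{2l})(V_{2l-1}-V_{2l})$. The vector $(\bz_1-\bz_2)/\sqrt2$ is spherically symmetric and satisfies (\ref{radius}) with $2K$ in place of $K$, and $(\varepsilon_1-\varepsilon_2)/\sqrt2\sim\cN(0,\sigma^2)$. Lemma 1 therefore gives $Ee^{-tT}\le e^{-mr^2/(16K^2)}$ for some $t>0$. The average of $T$ over all permutations of the sample is
\[
\bar T=\frac{m}{n-1}\sum_{l=1}^n(U_l-\bar U)(V_l-\bar V).
\]
By convexity, $P(\bar T\le0)\le Ee^{-t\bar T}\le Ee^{-tT}$.
\end{proof}

\subsection{On the reading of Property C}
This section is not used in the proofs. It shows that the two conventions of Section 3.1 are necessary.

Take $\Sig=I_p$, $\bbeta=\be_1+\be_2$ and $\sigma=1$, so that $\kappa=\tau=0$. Let $\bz=R\bg$, where $R>0$ is independent of $\bg\sim\cN(\mathbf 0,I_p)$, and $R^2$ equals $(1+n^8)/2$ with probability $n^{-8}$ and $1/2$ otherwise. If $p=9n$, then Property C with $c=9$ is vacuous. If $p=n^2$, then its version with ``and'' holds for $c=9$, $c_1=18$ and $C_1=1/2$. Indeed, $R^2\ge1/2$, and for $\widetilde p\ge n$ the least singular value of an $n\times\widetilde p$ standard Gaussian matrix is at least $\sqrt{\widetilde p}-2\sqrt n$ with probability at least $1-e^{-n/2}$ (Davidson and Szarek, 2001, Theorem II.13).

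In either case, with probability at least of order $n^{-12}$, only the first row has the large value of $R$, and its entries satisfy $|X_{11}|\le1$ and $X_{12}\ge R$. Given this, the following hold with probability tending to one:
\begin{itemize}
\item at least $n$ indices $k\ge3$ have $|X_{1k}|\ge R$;
\item all errors, and all entries of $\bX$ outside the first row, are at most $n$ in absolute value;
\item the first column has sample mean in $[-1,1]$ and sample variance at least $1/4$.
\end{itemize}
For large $n$ we then have $Y_1\ge n^4/2$. Each such $k$ has $|\omega_k|\ge n^4Y_1/2-3n^3$, whereas $|\omega_1|\le Y_1+3n^3$. Moreover, the first observation dominates both $\by$ and these $n$ columns, so their sample correlations with $\by$ tend to $\pm1$, while that of the first column is $O(n^{-1/2})$. Both versions of SIS thus lose $X_1$ for every $d\le n$, with a probability too large for (\ref{FL}).

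\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland.
\item Durrant, R. J. and Kab\'an, A. (2013). Sharp generalization error bounds for randomly-projected classifiers. In \emph{Proceedings of the 30th International Conference on Machine Learning}.
\item Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh dimensional feature space. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{70}, 849--911. arXiv:math/0612857.
\item Fan, J. and Song, R. (2010). Sure independence screening in generalized linear models with NP-dimensionality. \emph{Ann. Statist.} \textbf{38}, 3567--3604.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.
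\item Kab\'an, A. and Durrant, R. J. (2017). Structure-aware error bounds for linear classification with the zero-one loss. arXiv:1709.09782.
\item Kazemitabar, S. J., Amini, A. A. and Talwalkar, A. (2019). On the support recovery of marginal regression. arXiv:1903.09488.
\item Lin, Z. and Lu, H. (2026). Sharp detection and triangle likelihood limits for quadratic spherical kernel graphs. arXiv:2610.24759.
\item Lv, J. (2013). Impacts of high dimensionality in finite samples. \emph{Ann. Statist.} \textbf{41}, 2236--2262.
\item Wang, X., Leng, C. and Dunson, D. B. (2015). On the consistency theory of high dimensional variable screening. In \emph{Advances in Neural Information Processing Systems} \textbf{28}. arXiv:1502.06895.
\end{list}

\end{document}
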